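# Surfaces of General Type and Analytic Torsion

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

By Kronecker's limit formula, the analytic torsion of an elliptic curve is a power of the Petersson norm of the discriminant ([R-S]). Yoshikawa ([Yo]) established the same phenomenon for $K3$ surfaces with involution. For Enriques surfaces, the role of the discriminant is played by Borcherds's $\Phi$-function ([Bo]). The automorphic form is found by solving a differential equation, which in the Enriques case says that *the logarithm of the analytic torsion is a Kähler potential on the moduli space*. The sign in this equation is easy to read off, because the first Chern form of a Ricci-flat family comes from the base.

For surfaces of general type this simplification is lost. The Torelli theorem is lost as well, and when $p_g=0$ there are no periods at all. We show in this paper that the positivity of the analytic torsion nevertheless persists for all surfaces of general type, with a constant independent of the surface.

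Let $X$ be the canonical model of a surface of general type. It is an orbifold with Du Val singularities, and it carries a unique Kähler-Einstein metric of Ricci curvature $-1$ ([Au], [Ya], [Ko]). Let $\square_{0,q}$ be the Laplacian on $(0,q)$-forms. The analytic torsion is

$$
\tau(X):=\prod_{q}(\det\square_{0,q})^{(-1)^qq}=\det\square_{0,2}/\det\square_{0,0}. \tag{1.1}
$$

Let $\pi:\mathcal X\to S$ be a proper flat family of canonical models over a connected complex manifold. We call it *equisingular* if every singular point of a fiber has a neighborhood isomorphic, over $S$, to an open subset of $(\mathbb C^2/G)\times S$ with $G\subset SL_2(\mathbb C)$ finite. Smooth families are equisingular. Since Du Val singularities have no moduli, every family is equisingular over a dense open subset of $S$.

Let $\omega_q$ ($q=1,2$) be the first Chern form of the Hodge bundle with fiber $H^{q,0}(X_t)$, equipped with the $L^2$-metric. These forms are semipositive ([G]). Let $\kappa$ be the Chern form of $K_{\mathcal X/S}$ for the Kähler-Einstein metrics. We normalize the Weil-Petersson form by $\omega_{WP}:=\pi_*(\kappa^3)$, and we write $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

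**Theorem 1.1 (Theorem 4.2).** *For every equisingular family of canonical models of surfaces of general type, one has at each point of $S$*

$$
dd^c\log\tau+\omega_2-\omega_1\ \ge\ \frac1{84}\,\omega_{WP}.
$$

For the product of a moving curve with a fixed one, the left side equals $\omega_{WP}/72$. Hence $84$ cannot be replaced by a number smaller than $72$. By Theorem 1.1, a deformation which the periods fail to detect is detected by the spectrum.

**Theorem 1.2 (Theorem 4.3).** *Suppose that the period map of weight two is constant on $S$. This is automatic if $p_g=0$.*

*(1) The function $\log\tau$ is plurisubharmonic. It is a Kähler potential wherever the Kodaira-Spencer map is injective.*

*(2) If $\tau$ has a local maximum, then all the fibers are isomorphic. In particular, this holds if the spectra of the fibers on functions and on $1$-forms are independent of $t$.*

Thus, for surfaces with $p_g=0$, the function $\tau$ has the positivity property that $\|\Phi\|^{-1/4}$ has for Enriques surfaces.

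The estimate behind Theorem 1.1 can also be integrated across singular fibers. Let $f:X\to B$ be a stable family of surfaces over a smooth projective curve, with smooth general fiber $F$ (see §5.1). Put

$$
\chi_f:=\chi(\mathcal O_F)\chi(\mathcal O_B)-\chi(\mathcal O_X),\qquad \beta_f:=\sum\Big(r-\frac1r\Big), \tag{1.2}
$$

where $r$ runs over the indices in Reid's basket of $X$. One has $\beta_f=0$ if $K_X$ is Cartier.

**Theorem 1.3 (Theorem 5.2, Corollary 5.1).**

*(1) One has $K_{X/B}^3\le 84\,\chi_f+\frac72\,\beta_f$. In particular, $K_{X/B}^3\le84\,\chi_f$ if $X$ is Gorenstein.*

*(2) If $p_g(F)=0$ and $f$ is not isotrivial, then near some singular fiber the maximum of $\tau$ on $|t|=\rho$ grows at least like a positive power of $1/\rho$.*

Neither the genus of $B$ nor the invariants of $F$ occur in the constants of (1). It is a counterpart for threefolds of the bound $K^2_{X/B}\le12\chi_f$ for fibered surfaces. Lower bounds for the slope of fibered threefolds were obtained by Barja ([Ba]) and Hu-Zhang ([H-Z]). Barja also showed that $\chi_f$ can be negative for an arbitrary fibered threefold.

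For curves, Zograf-Takhtajan ([Z-T]) proved that the curvature of the Quillen metric is a constant multiple of $\omega_{WP}$. In higher dimensions, Fujiki-Schumacher ([F-S]) obtained $\omega_{WP}$ as the Quillen curvature of a virtual bundle, chosen so that the higher Chern forms of the fibers drop out. For the trivial bundle on a surface, the second Chern form has to be controlled. Fiber integrals involving this form were expanded by Wan-Zhang ([W-Z]) in their study of high powers of a line bundle. Our Proposition 2.1 is the Kähler-Einstein case of such an expansion.

Combined with Schumacher's positivity theorem ([Sch]), that proposition gives a definite sign. The constant $84$ comes from an additional estimate (Theorem 3.1), which says that an infinitesimal deformation forces a definite amount of Weyl curvature. Its proof combines a Bochner identity of Calabi-Vesentini type ([C-V]) with the ground state substitution for Schrödinger operators. Singular fibers are handled by the convexity of Donaldson's functional ([D]), in the spirit of Moriwaki's relative Bogomolov inequality ([Mo]).

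Our results fall short of a full limit formula in the sense of [Yo], since we give no closed expression for $\tau$. We also do not determine the optimal constant, and we make no claim about analytic torsion in dimension at least three.

The paper is organized as follows. The Chern forms of the relative tangent bundle are computed in §2, and the Weyl curvature is estimated in §3. Theorems 1.1 and 1.2 are proved in §4, and Theorem 1.3 in §5.

## §2. Families of Kähler-Einstein Surfaces

### 2.1 Horizontal Lifts

Let $\pi:\mathcal X\to S$ be an equisingular family. All the forms in Theorem 1.1 are compatible with base change. We therefore assume in §§2 and 3 that $S$ is a disc with coordinate $t$.

Near a singular point, tensors are read on the chart $\mathbb C^2\times S$. The Kähler-Einstein metrics depend smoothly on $t$, because the linearized Monge-Ampère operator is invertible. Integration by parts and the maximum principle hold on the fibers as they do on manifolds.

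Let $(z^1,z^2,t)$ be local coordinates. Let $g_{\alpha\bar\beta}$ be the Kähler-Einstein metric of $X_t$, and put $\phi:=\log\det(g_{\alpha\bar\beta})$. Then $\phi_{\alpha\bar\beta}=g_{\alpha\bar\beta}$, and

$$
\omega:=i\partial\bar\partial\phi=2\pi\kappa
$$

is a closed form on $\mathcal X$. The lift of $\partial_t$ which is $\omega$-orthogonal to the fibers is

$$
v=\partial_t+a^\alpha\partial_\alpha,\qquad a^\alpha=-g^{\bar\beta\alpha}\phi_{t\bar\beta}. \tag{2.1}
$$

Put

$$
A^\alpha_{\bar\beta}:=\partial_{\bar\beta}a^\alpha,\qquad
c:=\phi_{t\bar t}-g^{\bar\beta\alpha}\phi_{t\bar\beta}\phi_{\alpha\bar t},\qquad
\square:=-g^{\bar\beta\alpha}\partial_\alpha\partial_{\bar\beta}. \tag{2.2}
$$

We use the following results of Schumacher. Their proofs are local computations and the maximum principle, so they apply unchanged in orbifold charts.

**Theorem 2.1 ([Sch]).** *On each fiber the following hold.*

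*(1) $A$ is the harmonic representative of the Kodaira-Spencer class of $\partial_t$. The tensor $A_{\bar\alpha\bar\beta}=g_{\gamma\bar\alpha}A^\gamma_{\bar\beta}$ is symmetric.*

*(2) $(\square+1)c=|A|^2$. In particular $c\ge0$, and $c>0$ everywhere unless $A=0$.*

Set $\delta z^\alpha:=dz^\alpha-a^\alpha dt$, and

$$
\omega_0:=ig_{\alpha\bar\beta}\,\delta z^\alpha\wedge\delta\bar z^\beta,\qquad dV:=\omega_0^2/2,\qquad \theta:=i\,dt\wedge d\bar t.
$$

Then $\omega=\omega_0+c\,\theta\ge0$. By Theorem 2.1 (2),

$$
\omega^3=6c\,dV\wedge\theta,\qquad \int_{X_t}c\,dV=\|A\|^2,\qquad \omega_{WP}=\frac{6\|A\|^2}{(2\pi)^3}\,\theta. \tag{2.3}
$$

Here $\|\cdot\|$ is the $L^2$-norm on $X_t$. The pointwise squared norm of a tensor is the sum of the squared absolute values of its components in a unitary frame.

### 2.2 The Second Chern Form

Let $T=T_{\mathcal X/S}$ be the relative tangent bundle with the metric $g$. For $I,J\in\{1,2,t\}$, its connection matrices and curvature are

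$$
(\Gamma_I)^\gamma_\delta=g^{\bar\epsilon\gamma}\partial_Ig_{\delta\bar\epsilon},\qquad F_{I\bar J}=-\partial_{\bar J}\Gamma_I .
$$

Thus $i\operatorname{Tr}F=-\omega$. We denote by $\nabla'$ and $\nabla''$ the $(1,0)$ and $(0,1)$ parts of the covariant derivative along a fiber.

**Lemma 2.1.** $F(v,\partial_{\bar\beta})^\gamma_\delta=\nabla_\delta A^\gamma_{\bar\beta}$ *and* $\operatorname{Tr}F(v,\bar v)=-c$.

*Proof.* Differentiating (2.1) by $z^\delta$ and using the Kähler condition, we get

$$
\partial_\delta a^\gamma=-(\Gamma_t+a^\alpha\Gamma_\alpha)^\gamma_\delta .
$$

Applying $\partial_{\bar\beta}$ gives

$$
\partial_\delta A^\gamma_{\bar\beta}+A^\alpha_{\bar\beta}(\Gamma_\alpha)^\gamma_\delta=(F_{t\bar\beta}+a^\alpha F_{\alpha\bar\beta})^\gamma_\delta ,
$$

which is the first formula. The second follows from $i\operatorname{Tr}F=-\omega$. $\square$

In a unitary frame, put $R_{\alpha\bar\beta\gamma\bar\delta}=\langle F_{\alpha\bar\beta}\partial_\gamma,\partial_\delta\rangle$. The Einstein condition reads $\sum_\alpha F_{\alpha\bar\alpha}=-\mathrm{Id}$. Define a Hermitian operator on symmetric tensors by

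$$
(\mathcal R\xi)_{\alpha\beta}:=-\sum_{\gamma,\delta}R_{\alpha\bar\gamma\beta\bar\delta}\,\xi_{\gamma\delta}.
$$

It acts on a space of dimension $3$, and its trace is $2$. The same formula annihilates skew tensors, so the Hilbert-Schmidt norm of $\mathcal R$ is $|R|$. We can therefore write

$$
\mathcal R=\tfrac23\,\mathrm{Id}+W,\qquad \operatorname{Tr}W=0,\qquad |R|^2=\tfrac43+|W|^2. \tag{2.4}
$$

Up to normalization, $W$ is the anti-self-dual Weyl curvature.

**Proposition 2.1.**

$$
\pi_*\big(\kappa\wedge c_2(T,g)\big)=\frac{\theta}{(2\pi)^3}\left\{\frac53\|A\|^2+\frac12\int_{X_t}c\,|W|^2\,dV+\|\nabla'A\|^2\right\}.
$$

*Proof.* We compute at a point where $\partial_1,\partial_2$ is unitary. Put $P_\beta=F(v,\partial_{\bar\beta})$, $H=F(v,\bar v)$ and $\mathbf R=i\sum F_{\alpha\bar\beta}\,\delta z^\alpha\wedge\delta\bar z^\beta$. Then

$$
iF=\mathbf R+i\sum_\beta P_\beta\,dt\wedge\delta\bar z^\beta+i\sum_\alpha P_\alpha^*\,\delta z^\alpha\wedge d\bar t+H\theta .
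$$

The Einstein condition gives

$$
\mathbf R\wedge\omega_0=-\mathrm{Id}\,dV,\qquad \operatorname{Tr}(\mathbf R\wedge\mathbf R)=(2-|R|^2)\,dV.
$$

Moreover,

$$
(i\,dt\wedge\delta\bar z^\beta)\wedge(i\,\delta z^\alpha\wedge d\bar t)\wedge\omega_0=-\delta_{\alpha\beta}\,dV\wedge\theta .
$$

Together with Lemma 2.1, these yield

$$
\begin{aligned}
\operatorname{Tr}\big((iF)^2\big)\wedge\omega
&=\Big\{c\,(2-|R|^2)-2\operatorname{Tr}H-2\sum_\beta|P_\beta|^2\Big\}\,dV\wedge\theta\\
&=\big\{4c-c|R|^2-2|\nabla'A|^2\big\}\,dV\wedge\theta .
\end{aligned}
$$

Since $2(2\pi)^2c_2(T,g)=\omega^2-\operatorname{Tr}((iF)^2)$, it follows from (2.3) and (2.4) that

$$
(2\pi)^3\,\kappa\wedge c_2(T,g)=\Big\{\frac53c+\frac12c|W|^2+|\nabla'A|^2\Big\}\,dV\wedge\theta .
$$

Integrate over the fiber and use (2.3) again. $\square$

## §3. An Estimate of the Weyl Curvature

In this section we fix a fiber, and all integrals are taken over it against $dV$. Put $\xi_{\alpha\beta}:=\overline{A_{\bar\alpha\bar\beta}}$. By Theorem 2.1 (1),

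$$
\nabla_\gamma\xi_{\alpha\beta}\ \text{ is totally symmetric},\qquad \sum_\gamma\nabla_{\bar\gamma}\xi_{\gamma\beta}=0. \tag{3.1}
$$

Set

$$
D:=\|\nabla''\xi\|^2=\|\nabla'A\|^2 .
$$

**Lemma 3.1.**

$$
\|\nabla'\xi\|^2=D+2\|\xi\|^2,\qquad \int\langle W\xi,\xi\rangle=D+\frac13\|\xi\|^2 .
$$

*Proof.* The Ricci identity is

$$
([\nabla_\gamma,\nabla_{\bar\delta}]\xi)_{\alpha\beta}
=-\sum_\epsilon\big(R_{\gamma\bar\delta\alpha\bar\epsilon}\,\xi_{\epsilon\beta}+R_{\gamma\bar\delta\beta\bar\epsilon}\,\xi_{\alpha\epsilon}\big). \tag{3.2}
$$

Hence $\sum_\gamma[\nabla_\gamma,\nabla_{\bar\gamma}]\xi=2\xi$. Pairing with $\xi$ and integrating by parts, we get the first formula.

By (3.1) and (3.2),

$$
\sum_\gamma\nabla_{\bar\gamma}\nabla_\gamma\xi_{\alpha\beta}
=\sum_\gamma\nabla_{\bar\gamma}\nabla_\alpha\xi_{\gamma\beta}
=-\sum_\gamma([\nabla_\alpha,\nabla_{\bar\gamma}]\xi)_{\gamma\beta}
=-\xi_{\alpha\beta}-(\mathcal R\xi)_{\alpha\beta}.
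$$

Therefore

$$
\|\nabla'\xi\|^2=\|\xi\|^2+\int\langle\mathcal R\xi,\xi\rangle=\frac53\|\xi\|^2+\int\langle W\xi,\xi\rangle .
$$

Comparison with the first formula gives the second. $\square$

Lemma 3.1 shows that $W$ cannot be small on average against $|A|^2$. Proposition 2.1 measures $W$ against $c$ instead. The next lemma compares the two weights.

**Lemma 3.2.** *If $A\ne0$, then*

$$
\int\frac{|A|^4}{c}\le\frac74\|A\|^2+\frac98D .
$$

*Proof.* The function $u:=|A|=|\xi|$ is Lipschitz, and $c>0$. Integrating by parts, we get

$$
\int\frac{u^2}{c}\,\square c
=\int\Big(\frac{2u}{c}\operatorname{Re}\langle\partial u,\partial c\rangle-\frac{u^2}{c^2}|\partial c|^2\Big)
\le\int|\partial u|^2 .
$$

Since $\square c=u^2-c$, this means

$$
\int\frac{u^4}{c}\le\int u^2+\int|\partial u|^2. \tag{3.3}
$$

From $2u\,\partial_\gamma u=\langle\nabla_\gamma\xi,\xi\rangle+\langle\xi,\nabla_{\bar\gamma}\xi\rangle$, it follows that almost everywhere

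$$
4|\partial u|^2\le(|\nabla'\xi|+|\nabla''\xi|)^2\le\frac32|\nabla'\xi|^2+3|\nabla''\xi|^2 .
$$

By Lemma 3.1, we obtain $\int|\partial u|^2\le\frac34\|A\|^2+\frac98D$. Substitute this in (3.3). $\square$

**Theorem 3.1.** *One has $\int c\,|W|^2\ge\frac2{21}\|A\|^2$. Consequently,*

$$
\pi_*\big(\kappa\wedge c_2(T,g)\big)\ \ge\ \frac27\,\omega_{WP}. \tag{3.4}
$$

*Proof.* If $A=0$, there is nothing to prove. Otherwise, rescale $t$ so that $\|A\|=1$.

The eigenvalues of a trace-free Hermitian operator $W$ of size $3$ are at most $\sqrt{2/3}\,|W|$. By Lemma 3.1, the Cauchy-Schwarz inequality and Lemma 3.2,

$$
\Big(\frac13+D\Big)^2\le\frac23\Big(\int|W|\,|A|^2\Big)^2
\le\frac23\int c|W|^2\cdot\int\frac{|A|^4}{c}
\le\frac76\Big(1+\frac9{14}D\Big)\int c|W|^2 .
$$

Hence

$$
\int c|W|^2\ \ge\ \frac2{21}\cdot\frac{(1+3D)^2}{1+\frac9{14}D}\ \ge\ \frac2{21}.
$$

The expression in braces in Proposition 2.1 is therefore at least $\frac53+\frac1{21}=\frac{12}7$. By (2.3), this is (3.4). $\square$

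## §4. Positivity of the Analytic Torsion

### 4.1 The Curvature of the Quillen Metric

Let $\lambda=\bigotimes_q(\det R^q\pi_*\mathcal O_{\mathcal X})^{(-1)^q}$. Its Quillen metric is defined by $\|\cdot\|_Q^2=\tau\,\|\cdot\|^2_{L^2}$.

Locally on $S$, the singular points of the fibers form disjoint sections $\sigma_j$, with local groups $G_j\subset SL_2(\mathbb C)$. Let $\Theta_j$ be the restriction of $\frac{i}{2\pi}F$ to $\{0\}\times S$ in the chart at $\sigma_j$. Put

$$
P_j(\Theta):=\frac1{|G_j|}\sum_{\gamma\in G_j\setminus\{1\}}\det\big(1-\gamma^{-1}e^{-\Theta}\big)^{-1}.
$$

The closed form $\omega$ makes $\pi$ a Kähler fibration. The following is the curvature theorem of Bismut-Gillet-Soulé, extended to orbifolds by Ma.

**Theorem 4.1 ([B-G-S], [Ma]).**

$$
c_1(\lambda,\|\cdot\|_Q)=\Big[\pi_*\operatorname{Td}(T,g)+\sum_jP_j(\Theta_j)\Big]^{(1,1)} .
$$

**Lemma 4.1.** *One has $P_j(\Theta_j)^{(1,1)}=-e_j\,\sigma_j^*\kappa$, where*

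$$
e_j:=\frac1{2|G_j|}\sum_{\gamma\ne1}\frac1{2-\operatorname{Tr}\gamma}>0 .
$$

*Proof.* The matrix $\Theta_j$ commutes with $G_j$, and $\det\gamma=1$. Hence

$$
\det(1-\gamma^{-1}e^{-\Theta_j})=e^{-\operatorname{Tr}\Theta_j}\det(1-\gamma e^{\Theta_j}).
$$

Taking reciprocals and summing over $\gamma$, we get $P_j(\Theta_j)=e^{\operatorname{Tr}\Theta_j}P_j(-\Theta_j)$. The terms of degree one give

$$
2P_j(\Theta_j)^{(1,1)}=P_j(0)\operatorname{Tr}\Theta_j .
$$

Finally, $P_j(0)=2e_j$ and $\operatorname{Tr}\Theta_j=-\sigma_j^*\kappa$. $\square$

**Theorem 4.2.** *For every equisingular family of canonical models,*

$$
dd^c\log\tau+\omega_2-\omega_1=\frac1{24}\pi_*\big(\kappa\wedge c_2(T,g)\big)+\sum_je_j\,\sigma_j^*\kappa\ \ge\ \frac1{84}\,\omega_{WP}. \tag{4.1}
$$

*If the fibers are smooth and $S$ is a disc, the left side equals*

$$
\frac5{432}\,\omega_{WP}+\frac{\theta}{48(2\pi)^3}\int_{X_t}\big(c|W|^2+2|\nabla'A|^2\big)\,dV. \tag{4.2}
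$$

*Proof.* The Kähler class of the fibers is $2\pi c_1(K_{X_t})$, so their volume is constant. For $q=1,2$, the pairing $\int\alpha\wedge\alpha'\wedge\omega^{2-q}$ on $H^q(X_t,\mathbb C)$ is flat. It identifies $R^q\pi_*\mathcal O_{\mathcal X}$ holomorphically with the dual of the Hodge bundle $H^{q,0}$, and this identification is an isometry up to a constant. Thus $c_1(\lambda,\|\cdot\|_{L^2})=\omega_1-\omega_2$, and

$$
c_1(\lambda,\|\cdot\|_Q)=\omega_1-\omega_2-dd^c\log\tau .
$$

The component of degree three of $\operatorname{Td}(T,g)$ is $c_1c_2/24=-\kappa\wedge c_2/24$. The equality in (4.1) now follows from Theorem 4.1 and Lemma 4.1.

The inequality can be tested on discs in $S$. There it follows from (3.4) and $\kappa\ge0$. Formula (4.2) follows from Proposition 2.1 and (2.3). $\square$

*Remark.* Let $X_t=C_t\times C'$, where both curves have genus at least two and $C'$ is fixed. The eigenvalues of $\mathcal R$ are $1,1,0$, so $|W|^2=2/3$. The tensor $\xi$ is a holomorphic quadratic differential on $C_t$, so $\nabla'A=0$. Hence (4.2) equals $\omega_{WP}/72$.

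### 4.2 Families with Constant Periods

**Theorem 4.3.** *Let $\pi:\mathcal X\to S$ be an equisingular family whose period map of weight two is constant. Then $dd^c\log\tau\ge\omega_{WP}/84$. If $\tau$ has a local maximum, or if the spectra of the fibers on functions and on $1$-forms are constant, then all the fibers are isomorphic.*

*Proof.* By assumption, $H^{2,0}$ is a flat subbundle of the cohomology bundle. Its metric is given by the cup product, so $\omega_2=0$. As $\omega_1\ge0$, the inequality follows from (4.1). By (2.3), $\omega_{WP}$ is positive on every vector with nonzero Kodaira-Spencer class.

Suppose that $\tau$ has a local maximum. Being plurisubharmonic, $\log\tau$ is constant on a neighborhood of that point. Hence $A=0$ along every disc in this neighborhood.

On such a disc, $\bar\partial v=w\,d\bar t$ for a vertical vector field $w$. This field is holomorphic on each fiber, since $\partial_{\bar\beta}w^\alpha=\partial_{\bar t}A^\alpha_{\bar\beta}=0$. The Ricci curvature is negative, so $w=0$. Thus $v$ is holomorphic, and its flow identifies nearby fibers.

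The holomorphic map from $S$ to the coarse moduli space is therefore constant on an open set, and hence everywhere.

For the last assertion, the Hodge decomposition gives $\det\square_{0,1}=\det\square_{0,0}\cdot\det\square_{0,2}$. Hence $\tau=\det\square_{0,1}/(\det\square_{0,0})^2$. By the Kähler identities, this is determined by the spectra on functions and on $1$-forms. $\square$

## §5. Degenerating Families

### 5.1 Intersection Numbers

Let $f:X\to B$ be a morphism with connected fibers from a normal projective threefold onto a smooth curve. It is a *stable family* if $K_{X/B}$ is $\mathbb Q$-Cartier and $f$-ample, and $(X,X_b)$ is log canonical for every $b\in B$. We assume that the general fiber $F$ is smooth. Let $B^0$ be the set of points with smooth fiber, and put $X^0=f^{-1}(B^0)$.

The threefold $X$ has canonical singularities. Indeed, a divisor over $X$ with center in $X_b$ has discrepancy at least $-1$ for $(X,X_b)$, and hence at least $0$ for $X$. Every other center meets the smooth set $X^0$.

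By [R], there is a projective crepant birational morphism $Y\to X$ with $Y$ terminal. It is an isomorphism over $X^0$. Since each pair $(Y,Y_b)$ is log canonical, the fibers $Y_b$ are reduced. Reid's Riemann-Roch formula ([R, §10]) states that, for a resolution $\nu:V\to Y$,

$$
\nu^*K_Y\cdot c_2(V)=-24\,\chi(\mathcal O_X)+\beta_f. \tag{5.1}
$$

We also write $f$ for the maps from $Y$ and $V$ to $B$.

The sheaf $T_{Y/B}=\ker(T_Y\to f^*T_B)$ is reflexive, and $Y$ has isolated singularities. So there is an open set $U\supset X^0$, with finite complement in $Y$, on which $Y$ is smooth and $T_{Y/B}$ is locally free. Choose the projective resolution $\nu$ so that it is an isomorphism over $U$ and so that $E:=\nu^*T_{Y/B}/\text{torsion}$ is locally free. Put $L:=\nu^*K_{Y/B}$.

**Lemma 5.1.** $L\cdot c_1(E)^2=L^3=K_{X/B}^3$ *and* $L\cdot c_2(E)\le24\,\chi_f+\beta_f$.

*Proof.* Since the fibers are reduced, the critical scheme $Z$ of $f|_U$ has dimension at most one. The exact sequence

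$$
0\longrightarrow E|_U\longrightarrow T_U\longrightarrow\mathcal I_Z\otimes f^*T_B\longrightarrow0
$$

gives, in the rational Chow ring of $U$,

$$
c_1(E)=-L,\qquad c_2(V)=c_2(E)+L\cdot f^*K_B+[Z].
$$

Here $[Z]$ is an effective $1$-cycle supported in fibers. We use the same symbol for its closure in $V$.

Two classes of $1$-cycles on $V$ which agree on $U$ differ by curves contracted by $\nu$. Both $L$ and $\nu^*K_Y=L+f^*K_B$ have degree zero on such curves. This proves the first assertion, and it also gives

$$
\nu^*K_Y\cdot c_2(V)=L\cdot c_2(E)+\deg K_B\,\big(c_2(F)+K_F^2\big)+L\cdot[Z].
$$

By Noether's formula, the middle term on the right is $-24\,\chi(\mathcal O_B)\chi(\mathcal O_F)$. Since $L$ is $f$-nef, $L\cdot[Z]\ge0$. The second assertion now follows from (5.1). $\square$

### 5.2 Integration over the Base

Choose a divisor $H$ on $B$ and $m>0$ so that $m(K_{X/B}+f^*H)$ is very ample. The Fubini-Study metric and a smooth metric on $H$ define a metric on $K_{X/B}$. Its Chern form $\eta$ is smooth on $V$, represents $L$, and is semipositive on the fibers. Comparing this metric with the Kähler-Einstein one, we get a smooth function $\varphi$ on $X^0$ such that

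$$
\kappa=\eta+dd^c\varphi .
$$

**Theorem 5.1 ([S-S-W, §3]).** *Let $t$ be a coordinate centered at a point of $B\setminus B^0$. There is a constant $C$ such that, for small $t\ne0$,*

$$
\sup_{X_t}|\varphi|\le C\log\log|t|^{-1}.
$$

In [S-S-W], $\varphi$ is bounded above, and Proposition 3.1 there gives $\varphi\ge-C\log(-\log|\sigma|^2)-C$. Here $\sigma$ defines a vertical divisor on a resolution of a base change of the family. The form stated above follows, because $|\sigma|$ is bounded below by a power of $|t|$.

**Lemma 5.2.** *Let $u$ be a smooth real function on $B^0$ with $dd^cu=\alpha-\gamma$, where $\alpha\ge0$ and $\gamma$ is integrable. If $u\le C\log\log|t|^{-1}$ near each puncture, then $\int\alpha\le\int\gamma$. If $|u|$ satisfies the same bound, then equality holds.*

*Proof.* Let $B_s$ be obtained from $B$ by removing the discs $|t|<e^{-s}$ around the punctures. Let $M(s)$ be the sum of the mean values of $u$ on the boundary circles. By Stokes's theorem,

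$$
M'(s)=2\int_{B_s}dd^cu. \tag{5.2}
$$

As $s\to\infty$, the right side tends to $\ell:=2(\int\alpha-\int\gamma)\in(-\infty,+\infty]$. Hence $M(s)/s\to\ell$. The first hypothesis gives $M(s)\le C'\log s$, so $\ell\le0$. The second gives $\ell=0$. $\square$

**Lemma 5.3.** $\int_{B^0}\omega_{WP}=K_{X/B}^3$.

*Proof.* Put $u(t)=\int_{X_t}\varphi\,(\kappa^2+\kappa\wedge\eta+\eta^2)$. Then $dd^cu=\omega_{WP}-f_*\eta^3$ and $|u|\le3K_F^2\sup_{X_t}|\varphi|$. Apply Theorem 5.1 and Lemma 5.2. $\square$

**Lemma 5.4.** $\int_{B^0}f_*\big(\kappa\wedge c_2(T,g)\big)\le L\cdot c_2(E)$.

*Proof.* For a Hermitian metric $h$ on $E$, let $\Theta^\circ(h)$ be the trace-free part of $\frac i{2\pi}F(h)$. Put

$$
\Delta(h):=4c_2(E,h)-c_1(E,h)^2=-2\operatorname{Tr}\big(\Theta^\circ(h)^2\big).
$$

Let $h_0=g$ on $X^0$, and let $h_1$ be a metric on $E$ which is smooth on all of $V$. On $X^0$, join them by $h_s=h_0(e^{sN}\cdot,\cdot)$, where $N$ is self-adjoint. Let $N^\circ$ be the trace-free part of $N$, and let $\partial_s$ be the $(1,0)$-part of the Chern connection of $h_s$. Then $\frac d{ds}F(h_s)=\bar\partial\partial_sN$. By the Bianchi identity,

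$$
\Delta(h_1)-\Delta(h_0)=4\,dd^c\int_0^1\operatorname{Tr}\big(N^\circ\Theta^\circ(h_s)\big)\,ds. \tag{5.3}
$$

Put $\psi(s,t):=\int_{X_t}\operatorname{Tr}\big(N^\circ\Theta^\circ(h_s)\big)\wedge\kappa$. The Einstein condition gives $\psi(0,t)=0$. Since $N^\circ$ is self-adjoint for each $h_s$, integration by parts on $X_t$ gives

$$
\frac{\partial\psi}{\partial s}=\frac i{2\pi}\int_{X_t}\operatorname{Tr}\big(\partial_sN^\circ\wedge\bar\partial N^\circ\big)\wedge\kappa\ \ge0 .
$$

Thus $\psi\ge0$ for $0\le s\le1$. Now set

$$
u(t):=\int_{X_t}\varphi\,\Delta(h_1)-4\int_0^1\psi(s,t)\,ds .
$$

By (5.3),

$$
dd^cu=f_*\big(\Delta(h_0)\wedge\kappa\big)-f_*\big(\Delta(h_1)\wedge\eta\big).
$$

The first form on the right is $4f_*(\kappa\wedge c_2(T,g))-\omega_{WP}$, which is semipositive by (3.4). The second is integrable, with integral $4L\cdot c_2(E)-K^3_{X/B}$ by Lemma 5.1.

Let $\omega_V$ be a Kähler form on $V$. On the fibers one has $|\Delta(h_1)|\le C\omega_V^2$, and $\int_{X_t}\omega_V^2$ is constant. Since $\psi\ge0$, Theorem 5.1 gives $u\le C\log\log|t|^{-1}$ near the punctures. By Lemma 5.2,

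$$
\int_{B^0}\big\{4f_*(\kappa\wedge c_2(T,g))-\omega_{WP}\big\}\le4L\cdot c_2(E)-K^3_{X/B}.
$$

Lemma 5.3 completes the proof. $\square$

**Theorem 5.2.** *For a stable family of surfaces over a projective curve with smooth general fiber,*

$$
K_{X/B}^3\le84\,\chi_f+\frac72\,\beta_f .
$$

*Proof.* We apply Lemma 5.3, inequality (3.4), Lemma 5.4 and Lemma 5.1, in this order:

$$
\frac27K_{X/B}^3=\frac27\int_{B^0}\omega_{WP}\le\int_{B^0}f_*\big(\kappa\wedge c_2(T,g)\big)\le L\cdot c_2(E)\le24\,\chi_f+\beta_f .\qquad\square
$$

**Corollary 5.1.** *Suppose in addition that $p_g(F)=0$ and that $f$ is not isotrivial. Then $K_{X/B}^3>0$ and $f$ has a singular fiber. If $t_1,\dots,t_k$ are coordinates centered at the points of $B\setminus B^0$, then*

$$
\liminf_{\rho\to0}\ \frac1{\log\rho^{-1}}\sum_{j=1}^k\max_{|t_j|=\rho}\log\tau\ \ge\ \frac{K_{X/B}^3}{42}.
$$

*Proof.* If $\omega_{WP}$ vanished identically, the proof of Theorem 4.3 would show that $f$ is isotrivial. Hence $K^3_{X/B}>0$ by Lemma 5.3. By Theorem 4.3,

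$$
\int_{B^0}dd^c\log\tau\ \ge\ K^3_{X/B}/84>0 .
$$

This is impossible if $B^0=B$. Applying (5.2) to $u=\log\tau$, we get $\liminf_{s\to\infty}M(s)/s\ge K^3_{X/B}/42$. The maximum on a circle is at least the mean value, so the inequality follows. $\square$

Since $\log\tau$ is subharmonic, each maximum in Corollary 5.1 is a convex function of $\log\rho^{-1}$. Each therefore has an asymptotic slope, and at least one of these slopes is positive. This proves Theorem 1.3 (2).

## References

[Au] Aubin, T., *Équations du type Monge-Ampère sur les variétés kählériennes compactes*, Bull. Sci. Math. **102** (1978), 63-95.

[Ba] Barja, M.A., *Lower bounds of the slope of fibred threefolds*, Internat. J. Math. **11** (2000), 461-491.

[B-G-S] Bismut, J.-M., Gillet, H., Soulé, C., *Analytic torsion and holomorphic determinant bundles I, II, III*, Comm. Math. Phys. **115** (1988), 49-78, 79-126, 301-351.

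[Bo] Borcherds, R.E., *The moduli space of Enriques surfaces and the fake monster Lie superalgebra*, Topology **35** (1996), 699-710.

[C-V] Calabi, E., Vesentini, E., *On compact, locally symmetric Kähler manifolds*, Ann. of Math. **71** (1960), 472-507.

[D] Donaldson, S.K., *Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. **50** (1985), 1-26.

[F-S] Fujiki, A., Schumacher, G., *The moduli space of extremal compact Kähler manifolds and generalized Weil-Petersson metrics*, Publ. RIMS **26** (1990), 101-183.

[G] Griffiths, P., *Periods of integrals on algebraic manifolds III*, Publ. Math. IHÉS **38** (1970), 125-180.

[H-Z] Hu, Y., Zhang, T., *Fibered varieties over curves with low slope and sharp bounds in dimension three*, arXiv:1803.03884.

[Ko] Kobayashi, R., *Einstein-Kähler V-metrics on open Satake V-surfaces with isolated quotient singularities*, Math. Ann. **272** (1985), 385-398.

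[Ma] Ma, X., *Orbifolds and analytic torsions*, Trans. Amer. Math. Soc. **357** (2005), 2205-2233.

[Mo] Moriwaki, A., *Relative Bogomolov's inequality and the cone of positive divisors on the moduli space of stable curves*, J. Amer. Math. Soc. **11** (1998), 569-600.

[R] Reid, M., *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. **46**, Part 1 (1987), 345-414.

[R-S] Ray, D.B., Singer, I.M., *Analytic torsion for complex manifolds*, Ann. of Math. **98** (1973), 154-177.

[Sch] Schumacher, G., *Positivity of relative canonical bundles and applications*, Invent. Math. **190** (2012), 1-56.

[S-S-W] Song, J., Sturm, J., Wang, X., *Continuity of the Weil-Petersson potential*, arXiv:2008.11215.

[W-Z] Wan, X., Zhang, G., *The asymptotic of curvature of direct image bundle associated with higher powers of a relatively ample line bundle*, arXiv:1712.05922.

[Ya] Yau, S.-T., *On the Ricci curvature of a compact Kähler manifold and the complex Monge-Ampère equation, I*, Comm. Pure Appl. Math. **31** (1978), 339-411.

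[Yo] Yoshikawa, K.-I., *K3 surfaces with involution and analytic torsion*, arXiv preprint (1998).

[Z-T] Zograf, P.G., Takhtajan, L.A., *A local index theorem for families of $\bar\partial$-operators on Riemann surfaces*, Russian Math. Surveys **42** (1987), no. 6, 169-190.
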